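# On Non-Archimedean Hodge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a $d'd''$-lemma and Hodge symmetry for $\delta$-forms on smooth proper Berkovich varieties. Both hold in all bidegrees up to dimension three, and up to dimension five in residue characteristic zero. In these dimensions, we also obtain hard Lefschetz and the Hodge–Riemann relations for semi-stable reduction. In arbitrary dimension, our results cover a range of bidegrees and give every real cohomology class a unique closed representative. The proof deforms the diagonal into a kernel of finite rank.

## 1 Introduction

Chambert-Loir–Ducros [CLD] equip Berkovich spaces with real $(p,q)$-forms and with differentials $d',d''$ that imitate $\partial,\bar\partial$. Gubler–Künnemann [GK] and Mihatsch [M1, M2] enlarge these forms to *$\delta$-forms*, which include the curvature forms of all model metrics and still form a differential algebra. The goal is an Arakelov theory that treats finite and infinite places alike. At an infinite place, that theory depends on Hodge theory, above all on the $\partial\bar\partial$-lemma. The present paper establishes results of this kind for $\delta$-forms.

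Let $K_0$ be a complete discretely valued field with algebraically closed residue field $k$, and let $(K,v)$ be its completed algebraic closure. An example is $K=\mathbb C_p$. Varieties are defined over finite extensions of $K_0$ and are identified with their analytifications over $K$. We write $B^{p,q}(X)$ for the $\delta$-forms of bidegree $(p,q)$.

**Definition 1.1.** Put $H^{p,q}(X)=H^q(B^{p,\bullet}(X),d'')$. A $\delta$-form is *closed* if both $d'$ and $d''$ kill it. The *monodromy* $N\colon B^{p,q}\to B^{p-1,q+1}$ is the derivation that replaces a differential $d'u$ by $d''u$, cf. §2.2.

**Theorem 1.2.** *Let $X$ be a smooth proper variety of dimension $n$. Put $c=2$ if $\operatorname{char}k=0$ and $c=1$ otherwise.*

1. *If $\min(p,q)\le c$, then every $d'$-closed and $d''$-exact $\delta$-form of bidegree $(p,q)$ lies in $d'd''B^{p-1,q-1}(X)$.*
2. *For $p\geq q$, the map $N^{p-q}\colon H^{p,q}(X)\to H^{q,p}(X)$ is bijective if $q<c$ and injective if $q=c$.*
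3. *If $n\le 2c+1$, then (1) and the bijectivity in (2) hold in all bidegrees.*

No assumption is made on the reduction of $X$. The case $q=0$ is a Hodge theorem for the underlying topological space.

**Corollary 1.3.** *In every dimension, each class in $H^q(X,\mathbb R)$ has a unique closed representative in $B^{0,q}(X)$.*

The monodromy was introduced for smooth forms by Liu [Liu], who conjectured the bijectivity of $N^{p-q}$ when $k$ is algebraic over a finite field. For general $k$, smooth forms have pathological cohomology already on curves, cf. Jell [J2]. Gubler–Jell–Rabinoff [GJR] obtain the expected Hodge numbers for curves with weakly smooth forms. The $dd^c$-lemma in bidegree $(1,1)$ is known in the language of models, cf. [BFJ]. For projective tropical manifolds, Hodge theory is due to Amini–Piquerez [AP].

Next, we turn to polarizations.

**Theorem 1.4.** *Assume $n\le 2c+1$. Let $\mathcal X$ be a projective strictly semi-stable model of $X$, and let $L\in H^{1,1}(X)$ be the curvature of an ample line bundle on $\mathcal X$. Let $l=n-p-q\geq0$.*

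1. *The map $L^l\colon H^{p,q}(X)\to H^{n-q,n-p}(X)$ is bijective.*
2. *Assume $m=p-q\geq0$. If $0\ne a\in H^{p,q}(X)$ is killed by $N^{m+1}$ and $L^{l+1}$, then*
$$(-1)^{q+m(m-1)/2}\int_X a\wedge N^ma\wedge L^l>0 .$$

If $\operatorname{char}k=0$, this applies to every ample class on every smooth projective variety of dimension $\le5$, by semi-stable reduction [KKMS].

We now explain the constant $c$. For a smooth projective $k$-variety $Y$ of dimension $d$, let $\operatorname{Num}(Y)$ be its finite-dimensional ring of real cycles modulo numerical equivalence. Consider the following statement for ample classes $L$.

$(\mathrm{HR}_c)$ *If $i\le\min(c,d/2)$ and $0\neq\zeta\in\operatorname{Num}^i(Y)$ is killed by $L^{d-2i+1}$, then $(-1)^i\deg(\zeta^2L^{d-2i})>0$.*

For $c=1$, this is the Hodge index theorem. For $c=2$ in characteristic zero, it follows from the classical Hodge–Riemann relations, because numerically trivial $1$-cycles are homologically trivial [Lie]. Our proofs work for every $c$ such that $(\mathrm{HR}_c)$ holds over $k$ in dimensions $\le n$. Thus the standard conjectures would give Thms. 1.2 and 1.4 in all dimensions and bidegrees. We do not obtain this unconditionally, and we do not address Liu's conjecture for smooth forms. For good reduction, Thm. 1.4 is equivalent to the Hodge–Riemann relations for the special fiber, cf. Thm. 4.1, so its dimension bound reflects an open problem on algebraic cycles.

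Bloch–Gillet–Soulé [BGS1, BGS2] and Künnemann [Kü] derive related results for Chow groups of models from such positivity assumptions. The main difficulty here is to connect models with $\delta$-forms, since these involve arbitrarily fine models, smooth coefficients and non-rational polyhedra. We prove that $\delta$-forms can be integrated along fibers, so that forms on $X\times X$ act as integral operators. Locally on the skeleton, we then write down a homotopy from the diagonal to a kernel of finite rank. The image of this kernel leads to Steenbrink's complex [St], with $\operatorname{Num}$ in place of cohomology. A relation between tropical cohomology theories and numerical equivalence also occurs in work of Mikami [Mik].

### Layout

§2 presents $\delta$-forms in terms of piecewise linear functions and constructs fiber integrals. §3 attaches $\delta$-forms to cycles on special fibers. §4 contains the comparison with Steenbrink's complex. The results above are proved in §5.

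## 2 $\delta$-Forms

### 2.1 Conventions

Analytic spaces are smooth, Hausdorff and of pure dimension. We abbreviate piecewise linear to *pwl* and put $\Gamma=v(K^\times)$. The following facts are from [M1] and [M2].

**(B1)** The $\delta$-forms on $\mathbb R^r$ are the balanced polyhedral currents $\gamma=\sum\alpha_\sigma\wedge[\sigma]$. They form a differential algebra. Tridegree $(p,q,l)$ means that the $\alpha_\sigma$ have bidegree $(p,q)$ and the $\sigma$ have codimension $l$. The case $l=0$ gives the piecewise smooth forms. For pwl $\lambda$, the coefficient of $d'd''\lambda\wedge\gamma$ on a facet $\tau$ is
$$\sum_{\sigma\supset\tau}\frac{\partial(\lambda-\lambda_\tau)}{\partial n_{\sigma,\tau}}\,\alpha_\sigma|_\tau,\tag{2.1}$$
where $\lambda_\tau$ is affine and agrees with $\lambda$ on $\tau$.

**(B2)** A tuple $f$ of units on $X$ defines $t_f=v(f)\colon X\to\mathbb R^r$ and a homomorphism $t_f^\star\colon B(\mathbb R^r)\to B(X)$, compatibly with pull-backs. Every $\delta$-form is locally some $t_f^\star\gamma$. For a compact analytic domain $V$, the tropicalization $T(V,f)$ is a tropical cycle away from $t_f(\partial V)$. The form $t_f^\star\gamma$ vanishes if and only if $\gamma\wedge T(V,f)$ vanishes away from $t_f(\partial V)$ for all $V$, also after adding further units to $f$.

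**(B3)** There are partitions of unity. Integrals are computed on the $T(V,f)$ and satisfy Stokes' theorem.

In particular, the pairing $B(X)\times B_c(X)\to\mathbb R$ is non-degenerate. Pull-back along a finite étale map or an alteration multiplies tropicalizations, hence integrals, by the degree. A map $X\to\mathbb R^s$ is *pwl* if it is locally $\Phi\circ t_f$ with $\Phi$ pwl.

### 2.2 Weil Forms

A *smooth Weil form* on $\mathbb R^r$ is an element of the free graded-commutative $C^\infty(\mathbb R^r)$-algebra on symbols $d'u_i$, $d''u_i$, $d'd''u_i$ of bidegrees $(1,0)$, $(0,1)$, $(1,1)$. The chain rule defines anticommuting differentials $d',d''$. Smooth Weil forms pull back along affine maps, so they make sense on polyhedra.

A *Weil form* on a polyhedral set $P$ is a family of smooth Weil forms on the polyhedra of a subdivision, compatible with restriction to faces and considered up to refinement. The resulting algebra $W(P)$ is contravariant for pwl maps. Its elements glue along finite closed polyhedral coverings, a property that $\delta$-forms lack. The construction is modeled on Brion's piecewise polynomials [Br].

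**Lemma 2.1.** *Let $P_0\subseteq P$ be polyhedral sets.*

1. *Every $w\in W(P)$ is locally the pull-back of a smooth Weil form along a pwl map. The restriction $W(P)\to W(P_0)$ is surjective.*
2. *Its kernel is locally generated, as a differential ideal, by pwl functions.*

*Proof.* Triangulate $P$ such that $w$ is smooth on simplices and $P_0$ is a full subcomplex. Let $\lambda_v$ be the barycentric coordinates. The $\lambda_v$ with $v\neq v_0$ identify the open star of a vertex $v_0$ with an open subset of a union of coordinate orthants. With $\mathrm{pr}_\tau$ the coordinate projections,
$$\sum_{v_0\in\tau\subseteq\sigma}(-1)^{\dim\sigma-\dim\tau}\,\mathrm{pr}_\tau^*w_\tau$$
is a smooth Weil form that restricts to $w$. Applying this to $P_0$ and using a partition of unity gives surjectivity.

Assume $w|_{P_0}=0$. If $v_0\notin P_0$, then $\lambda_{v_0}$ lies in the kernel and is invertible on the star. Otherwise, the projection $\mathrm{pr}$ that kills all $\lambda_v$ with $v\notin P_0$ maps the star to $P_0$. So $w=w-\mathrm{pr}^*w$ lies in the differential ideal of these $\lambda_v$. ∎

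**Proposition 2.2.**

1. *For a pwl map $\varphi\colon X\to P$, pull-back of functions extends uniquely to a homomorphism $\varphi^*\colon W(P)\to B(X)$ that commutes with $d'$, $d''$ and localization.*
2. *Every $\delta$-form is locally of the form $t_f^*w$.*

*Proof.* (1) Substituting $\varphi_i$ for $u_i$ turns a smooth Weil form $w$ into a $\delta$-form $w(\varphi)$. By Lem. 2.1, we only need to show that $w|_P=0$ implies $w(\varphi)=0$. Write $\varphi=\Phi\circ t_f$. By (B2), it suffices to show $w(\Phi)\wedge T=0$ for every local tropical cycle $T$ that $\Phi$ maps into $P$.

Triangulate the ambient space compatibly with $\Phi$ and $T$, and work on the open star of a vertex. There $w(\Phi)=\sum_e\alpha_e(\lambda)\wedge(d'd''\lambda)^e$, with multi-indices $e$ and Lagerberg forms $\alpha_e$. The assumption says that $\alpha_e$ vanishes on each simplex of $T$ that contains all vertices occurring in $e$. By (2.1) and induction, $(d'd''\lambda)^e\wedge T$ is supported on faces of such simplices. So every summand vanishes.

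(2) It suffices to treat a $\delta$-form $\gamma=\sum\alpha_\tau\wedge[\tau]$ on $\mathbb R^r$, subordinate to a triangulation. By balancing, restricting the $\alpha_\tau$ with $\tau\supseteq\sigma$ to a simplex $\sigma$ gives an element
$$\gamma_\sigma\in A(\sigma)\otimes MW(\sigma).$$
Here $A(\sigma)$ denotes Lagerberg forms, and $MW(\sigma)$ the tropical cycles with constant weights on the star of $\sigma$. The latter space is spanned by monomials in the $d'd''\lambda_v$. Indeed, it embeds into the dual of the face ring of the star modulo linear functions, and this ring has Poincaré duality because the star is a complete simplicial fan [Br, §2].

Assume $\gamma_\tau=0$ whenever $\dim\tau<e$. For $\dim\sigma=e$, write $\gamma_\sigma=\sum\beta_i\otimes m_i$ in a basis of monomials. The $\beta_i$ vanish on $\partial\sigma$. So they extend to piecewise smooth forms, for the same triangulation, that vanish on all simplices not containing $\sigma$. Subtracting $\sum\beta_i\wedge m_i$ for each $\sigma$ raises $e$ by one. We eventually reach $\gamma=0$. ∎

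For compact $X$, the image of a pwl map is polyhedral. We put $W(X)=\varinjlim_\varphi W(\varphi(X))$. For a pwl function $\mu\ge0$, let $I(\mu)\subseteq W(X)$ be the ideal of forms that restrict to zero on $\{\mu=0\}$.

Let $N$ be the derivation of Weil forms with $N(d'u_i)=d''u_i$ that kills functions and the other generators. Define $\bar N$ by exchanging $d'u_i$ and $d''u_i$. On $B(\mathbb R^r)$, both act on the coefficients $\alpha_\sigma$. They commute with multiplication by tropical cycles, so they act on $B(X)$ by (B2). They generate an $\mathfrak{sl}_2$-action in which $B^{p,q}$ has weight $q-p$. One checks on generators that
$$[N,d']=d'',\qquad[\bar N,d'']=d',\qquad[N,d'']=[\bar N,d']=0.\tag{2.2}$$
Since $B^{n+1,n-1}=0$, the operator $N$ is skew-adjoint for the integration pairing.

### 2.3 Fiber Integration

**Theorem 2.3.** *Let $p\colon Z\times Y\to Y$ be a projection and let $\kappa\in B(Z\times Y)$ have support proper over $Y$. There is a unique $p_*\kappa\in B(Y)$ such that*
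$$\int p_*\kappa\wedge\eta=\int\kappa\wedge p^*\eta\quad\text{for all }\eta\in B_c(Y).$$
*The map $p_*$ satisfies the projection formula and commutes with $d'$, $d''$ and $N$.*

*Proof.* Uniqueness and the stated properties follow from non-degeneracy. Existence is local on $Y$.

(1) We first construct traces along étale maps. Let $q\colon Y'\to Y$ be a torsor under a finite group $G$ and let $\kappa\in B(Y')$. We claim that $\sum_gg^*\kappa=q^*\beta$ for some $\beta\in B(Y)$.

Locally on $Y$, we may write $\sum_gg^*\kappa=t_f^*w$, where $G$ permutes the entries of $f$ and $w\in W(\mathbb R^r)$ is invariant. Choose more than $|G|(r-1)$ vectors $m\in\mathbb Z^r$ in general linear position. Let $Q(u)$ list, for each $m$, the numbers $\langle m,gu\rangle$ in increasing order. Then $Q$ is pwl and proper. By the pigeonhole principle, its fibers are the $G$-orbits. Hence $w$ descends, simplex by simplex, to $Q(\mathbb R^r)$. The entries of $Q\circ t_f$ are the valuations of the roots of the polynomials $\prod_g(z-g^*f^m)\in\mathcal O(Y)[z]$. By Newton polygons, they are pwl on $Y$. This proves the claim.

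The degree formula gives $\int\beta\wedge\eta=\int\kappa\wedge q^*\eta$. An étale map is locally finite étale, hence dominated by a torsor. So compactly supported forms have traces along all étale maps. Using étale coordinates on $Z$ and integrating one coordinate at a time, we may assume $Z=\mathbb A^1$, with coordinate $z$.

(2) Fix $y\in Y$ and a small affinoid neighborhood $Y_0$ over which $\kappa$ is supported in $\{|z|<R\}$. Near any point, a unit has the same absolute value as a quotient of elements of $\mathcal O(Y_0)[z]$. Such polynomials also define the topology. By Prop. 2.2 and a partition of unity, $\kappa$ is therefore given on $\{|z|<R\}$ by a Weil form in finitely many functions $\min(v(h_i),C_0)$ with $h_i\in\mathcal O(Y_0)[z]$.

Small perturbations of the $h_i$ do not change these functions. Adding generic small terms $c_2z^d+c_1z+c_0$ with $d$ large, we may assume that the $h_i$ have constant leading coefficients and that their product is separable at $y$. We also include a linear polynomial among the $h_i$, in order to express a cut-off function for $\{|z|<R\}$.

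By (1), we may pass to a splitting cover. The roots $a_1,\ldots,a_m$ then differ by units. For large $C$, the extension of $\kappa$ by zero to $\mathbb P^1\times Y$ is a Weil form $w(u_1,\ldots,u_m)$ in
$$u_j=\max\big(-C,\min(v(z-a_j),C)\big)$$
and in pwl functions on $Y$, which we omit from the notation.

(3) We reduce to $m=1$. For $j<m$, put $b_j=v(a_j-a_m)$. Put $b=\max b_j$ and $u'=\max_{j<m}\min(u_j,b_j)$. The ultrametric inequality shows that $u'=\min(u_m,b)$, and that $u_m>b$ implies $u_j=b_j$ for all $j<m$. Hence
$$w(u_1,\ldots,u_m)=w(u_1,\ldots,u_{m-1},u')+w(b_1,\ldots,b_{m-1},u_m)-w\big(b_1,\ldots,b_{m-1},\min(u_m,b)\big).$$
Indeed, this identity of Weil forms holds on both $\{u_m=u'\le b\}$ and $\{u_m\ge b,\ u_j=b_j\text{ for }j<m\}$. The first term on the right involves $m-1$ roots and the other two involve one.

(4) Let $m=1$. Away from $z=a_1,\infty$, we have $\kappa=t^\star_{(z-a_1,g)}\gamma$ for units $g$ on $Y$ and some $\gamma\in B(\mathbb R\times\mathbb R^s)$. Choose $\chi\in C_c^\infty(\mathbb R)$ that equals $1$ near $[-C,C]$. The form $(1-\chi)\kappa$ is locally a function times a pull-back from $Y$, so it contributes nothing for degree reasons. The tropicalization of the product of an annulus with a domain in $Y$ is the product of the tropicalizations. The projection formula of [M1] thus shows that $t_g^\star(\mathrm{pr}_*(\chi\gamma))$ has the required property. ∎

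## 3 Cycles and Forms

In this section, $X$ is a smooth proper variety of dimension $n$.

### 3.1 Chern Forms

A *model* is an admissible formal model, with reduced special fiber, of a compact strictly analytic domain in $X$. An irreducible component $V$ of its special fiber defines a point $\xi_V$. We only consider components with $\xi_V$ in the interior of the domain. These are proper. A vertical Cartier divisor defines a *model function* $\mu$, the valuation of its local equations. We denote the divisor by $D_\mu$, so that $c_1(\mathcal O(D_\mu))=d'd''\mu$. For formal line bundles, there is the identity of measures
$$c_1(\mathcal L_1)\wedge\cdots\wedge c_1(\mathcal L_n)=\sum_V\deg_V(\mathcal L_1\cdots\mathcal L_n)\,\delta_{\xi_V}\tag{3.1}$$
by [GK, §10]. It applies locally because formal metrics extend from compact domains [GM].

An *elementary form* is a product $\chi\,d'd''\psi_1\wedge\cdots\wedge d'd''\psi_l$. Here $\chi$ is a compactly supported piecewise smooth function and the $\psi_i$ are model functions near its support.

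**Lemma 3.1.** *Let $\omega$ be of tridegree $(0,0,*)$ on a product $U_1\times U_2$ of open subsets of varieties. If $\int\omega\wedge(a_1\times a_2)$ vanishes for elementary $a_1,a_2$, then it vanishes for all $a_i\in B_c(U_i)$.*

*Proof.* We may assume $a_i=\chi_i\,t_{f_i}^\star\gamma_i$. There is a compactly supported $\delta$-form $C$ of tridegree $(0,0,*)$ such that
$$\int\chi_1\chi_2\,\omega\wedge t_{f_1\times f_2}^\star\gamma=\int C\wedge\gamma\quad\text{for all }\gamma.$$
To obtain it, realize $\chi_1\chi_2\,\omega$ locally on finer tropicalizations and push forward. Assume that $C$ has a non-zero coefficient on a polyhedron $\sigma$. Choose coordinates $(u_j)_{j\in J}$ that form a coordinate system on $\sigma$. As $\Gamma$ is dense, there is a generic $s\in\Gamma^J$ such that $\{u_J=s\}$ meets $\sigma$ in an interior point with non-zero coefficient. Near this point, $C\wedge\prod_Jd'd''\max(u_j,s_j)$ is a non-zero Dirac measure. Multiplication by a product of bump functions contradicts the assumption. Thus $C=0$. ∎

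Call a form *discrete* if it is locally $\sum f_i\omega_i$, where the $f_i$ are piecewise smooth functions and the $\omega_i$ are products of first Chern forms of formal line bundles. Its *value* on $V$ is the cycle class $\sum f_i(\xi_V)\,\omega_i\cap[V]$. By (3.1), its product with an elementary form of complementary degree is a discrete measure, and the value determines the mass at $\xi_V$. Any presentation near $\xi_V$ may be used to compute this mass. Lem. 3.1, with $U_2$ a point, gives the following.

**Corollary 3.2.** *Two discrete forms agree if their values are numerically equivalent on all sufficiently fine models.*

Let $\mathcal E$ be a formal vector bundle. Locally on $X$, a frame defines a flag, which extends over some model. If $\mathcal L_i$ are its graded pieces, then $\prod(1+c_1(\mathcal L_i))$ has values $c(\mathcal E)\cap[V]$. By Cor. 3.2, these forms glue to closed discrete *Chern forms* $c_i(\mathcal E)$.

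### 3.2 Classes on the Special Fiber

Let $\mathcal X$ be a flat projective model of $X$ over the ring of integers of a finite extension of $K_0$. Let $Z$ be a closed subscheme of its special fiber, and let $\mu=v(\mathcal I_Z)$ be the associated model function.

**Proposition 3.3.** *Each polynomial $\zeta$ in Chern classes of vector bundles on $Z$ defines a $W(X)$-linear map*
$$I(\mu)\to B(X),\qquad F\mapsto F\cdot\zeta,$$
*that commutes with $d'$, $d''$, $N$ and has the following properties.*

1. *It is compatible with products, with pull-back of models and with restriction to subschemes of $Z$. If $\zeta$ comes from bundles on $\mathcal X$, then $F\cdot\zeta=F\wedge\zeta$.*
2. *If $F$ is a function, then $F\cdot\zeta$ is discrete with values $F(\xi_V)\,\zeta\cap[V]$. For smooth $Z$, the map is hence defined for all $\zeta\in\operatorname{Num}(Z)$.*
3. *Let $Z$ be smooth and let $D_m$ be an effective vertical Cartier divisor on $\mathcal X$ that cuts out a smooth divisor $i\colon E\to Z$. Then*
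$$(F\wedge d'd''m)\cdot\zeta=F\cdot i_*\zeta,\qquad F\in I(\mu),\ \zeta\in\operatorname{Num}(E).$$

By linearity, the construction is local in $F$. For example, $1\cdot\zeta$ is a closed form on $\{\mu>0\}$.

*Proof.* (a) A *presentation* of $\zeta$ is a finite family $(\lambda_\alpha,\omega_\alpha)$ of the following kind. The $\lambda_\alpha\geq0$ are model functions with $\max\lambda_\alpha=\mu$. Each $\omega_\alpha$ is a polynomial in Chern forms, defined near $\operatorname{Supp}\lambda_\alpha$, whose Chern class restricts to $\zeta$ on $|D_{\lambda_\alpha}|$. Presentations may be pulled back, and they may be refined by taking minima of the $\lambda_\alpha$. So for their existence, it suffices to treat a single bundle $\mathcal E$ on $Z$.

After twisting, $\mathcal E$ is a quotient of $\mathcal O_Z^r$, say with kernel of rank $s$. For a sufficiently ample $\mathcal A$ on $\mathcal X$, this kernel twisted by $\mathcal A$ is generated by sections that lift to $\mathcal A^r$. Let $w_\alpha$ run through the $s$-fold exterior products of these lifts, and put
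$$\lambda_\alpha=\max(\mu+\log\|w_\alpha\|,0).$$
Some $w_\alpha$ is non-zero at each point of $Z$, so $\max\lambda_\alpha=\mu$. Near $\operatorname{Supp}\lambda_\alpha$, the factors of $w_\alpha$ span a subbundle of $\mathcal O^r$, which extends over some model. Its Plücker vector is $w_\alpha/h$, where $|h|=\|w_\alpha\|$. Modulo $\mathcal I_Z/h$, this vector lies in the determinant of the kernel. The quotient bundle hence restricts to $\mathcal E$ on $|D_{\lambda_\alpha}|$, and we take its Chern forms.

(b) By gluing and Lem. 2.1, $I(\mu)=\sum I(\lambda_\alpha)$. Write $F=\sum F_\alpha$ accordingly and put
$$F\cdot\zeta=\sum F_\alpha\wedge\omega_\alpha.$$
We check that this is well-defined. The ideal $I(\min(\lambda_\alpha,\lambda_\beta))$ kills $\omega_\alpha-\omega_\beta$. For functions this is Cor. 3.2, and the general case follows from Lem. 2.1 (2).

Now assume $F_1+\cdots+F_s=0$. Then $F_s$ vanishes on $\{\lambda_s=0\}$ and on $\{\lambda_1=\cdots=\lambda_{s-1}=0\}$. So $F_s=\sum_{\alpha<s}G_\alpha$ with $G_\alpha\in I(\min(\lambda_\alpha,\lambda_s))$. Hence
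$$\sum_{\alpha\le s} F_\alpha\wedge\omega_\alpha=\sum_{\alpha<s}(F_\alpha+G_\alpha)\wedge\omega_\alpha,$$
which vanishes by induction on $s$. The union of two presentations is a presentation, so $F\cdot\zeta$ is independent of all choices. Linearity, compatibility with the operators, (1) and the formula in (2) follow from the definition. The last claim in (2) follows from Cor. 3.2 and Lem. 2.1 (2), since Chern classes generate $\operatorname{Num}(Z)$.

(c) For (3), we may assume that $F=\psi$ is a pwl function. The model function of $E$ is $\mu'=\min(\mu,m)$. Choose a pwl function $\psi_1\in I(\mu')$ that agrees with $\psi$ on $\{m\geq\mu\}$. Then
$$(\psi\,d'd''m)\cdot\zeta=\psi\,(d'd''\mu'\cdot\zeta)+d'd''(m-\mu')\wedge(\psi_1\cdot\zeta).$$
Given a presentation of $\zeta$, write $\mu'=\sum\lambda'_\alpha$ with model functions $0\le\lambda'_\alpha\le\lambda_\alpha$. This shows that $d'd''\mu'\cdot\zeta$ is discrete with values $\zeta\cap(D_{\mu'}\cdot V)$.

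So the left hand side is discrete, with value zero if $\mu(\xi_V)=0$. If $m(\xi_V)=0<\mu(\xi_V)$, then $\mu'=m$ near $\xi_V$ and the value is $\psi(\xi_V)\,\zeta\cap(E\cdot V)$. If both are positive, then $V$ maps to $E$ and the value is $\psi(\xi_V)\,c_1(\mathcal O(E))\,\zeta\cap[V]$. In each case, this is the value of $\psi\cdot i_*\zeta$. ∎

### 3.3 Thom Forms

Fix a formal model $\mathcal T$ of the tangent bundle of $X$ and write $c_i=p_2^*c_i(\mathcal T)$. A prime denotes functions on the second factor of $X\times X$. Local étale coordinates $t$ define a section $\sum(t_i-t_i')\,\partial/\partial t_i'$ of $p_2^*T_X$. Two such sections agree to second order along the diagonal. So minus the logarithm of their norm is a well-defined function $\varphi$ near the diagonal. For $r\in\Gamma$, put $\varphi_r=\min(\varphi,r)$ and
$$\Theta_r=\sum_{i=0}^nc_{n-i}\wedge(-d'd''\varphi_r)^i.\tag{3.2}$$
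This is a variant of Mihatsch's forms for complete intersections [M2]. It is the top Chern form of $p_2^*\mathcal T\otimes\mathcal O(-D_{\varphi_r})$. On $\{\varphi<r\}$, that bundle locally has a section of norm one, so $\Theta_r$ vanishes there by Cor. 3.2. For large $r$, it hence extends by zero to a closed form on $X\times X$.

**Lemma 3.4.** *Let $U\subseteq X$ be open, $a\in B(U)$ and $U'\Subset U$. Then $p_{2,*}(\Theta_r\wedge p_1^*a)=a$ on $U'$ for all large $r$.*

*Proof.* For a unit $f$, we have $|f|=|f'|$ near the diagonal. By Prop. 2.2 and compactness, $p_1^*a=p_2^*a$ near the part of $\operatorname{Supp}\Theta_r$ over $U'$ once $r$ is large. It remains to show that the continuous function $p_{2,*}\Theta_r$ equals $1$.

The difference of two $\Theta_r$ is $d'd''$ of a form of bidegree $(n-1,n-1)$, whose fiber integral vanishes. So $p_{2,*}\Theta_r$ is independent of $r$, and we may compute it near a $K$-point with $r$ large. There $c_i=0$ for $i>0$, and $\varphi=\min v(s_i)$ for relative coordinates $s_i$. Thus $\Theta_r$ is the pull-back of $(-d'd''\min(u_1,\ldots,u_n,r))^n$, which is a point of weight one. ∎

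**Corollary 3.5.** *Let $f\colon X'\to X$ be an alteration of smooth proper varieties and let $a\in B(X)$. There is a bigraded linear map $A\colon B(X')\to B(X)$ that commutes with $d'$, $d''$, $N$ and satisfies $Af^*a=a$.*

*Proof.* Take $A(b)=(\deg f)^{-1}p_{2,*}\big((f\times1)^*\Theta_r\wedge p_1^*b\big)$ with $r$ large. ∎

## 4 Semi-Stable Reduction

### 4.1 Main Result

Let $\mathcal X$ be a projective strictly semi-stable model of $X$. We rescale $v$ such that a uniformizer $\pi$ has valuation $1$. Let $Y_j$, $j\in I$, be the components of the special fiber and $x_j$ their model functions. Then $x=(x_j)$ maps $X$ to the standard simplex $\Delta\subset\mathbb R^I$. For $J\subseteq I$, let $\Delta_J$ be the corresponding face and put
$$Y_J=\bigcap_{j\in J}Y_j,\qquad\mu_J=\min_{j\in J}x_j,\qquad U_J=\{\mu_J>0\}.$$

Let $e_J$ be the standard basis of $\bigwedge\mathbb R^I$, with contractions $\iota_j$. Define
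$$E^m=\bigoplus_{|J|=m+1}e_J\otimes\operatorname{Num}(Y_J),\qquad S=\bigoplus_{0\le a\le m}E^m[a].$$
Here $E^m[a]$ is a copy of $E^m$ in which a class of codimension $i$ has bidegree $(i+m-a,\,i+a)$. Restriction and Gysin maps give
$$\rho=\sum_j(e_j\wedge)\otimes\mathrm{res}\colon E^m[a]\to E^{m+1}[a+1],\qquad\gamma=\sum_j\iota_j\otimes\mathrm{Gys}\colon E^m[a]\to E^{m-1}[a].$$
Put $d=\rho-\gamma$ and $\nu=-\mathrm{id}\colon E^m[a]\to E^m[a+1]$. Maps to missing summands are zero.

**Theorem 4.1.** *There are isomorphisms $H^{p,q}(X)\cong H^q(S^{p,\bullet},d)$. They take $N$ to $\pm\nu$, and the curvature of a line bundle $\mathcal L$ on $\mathcal X$ to multiplication by $c_1(\mathcal L)$.*

The proof occupies the rest of this section.

### 4.2 Two Integrals

**Lemma 4.2.** *Let $\tau\subseteq I$ have $e+1$ elements.*

1. *Let $F$ be a smooth Lagerberg $(e,e)$-form in $x$ that restricts to zero on $\{x_j=0\}$ for all $j\in\tau$. For $\zeta\in\operatorname{Num}^{n-e}(Y_\tau)$,*
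$$\int_XF\cdot\zeta=\deg\zeta\int_{\Delta_\tau}F.$$
2. *Let $\zeta\in\operatorname{Num}(Y_\tau\times Y_\tau)$ be orthogonal to all products of cycles. Let $F\in W(X)$ be supported in $U_\tau$ and let $G\in I(\mu_\tau)$. Then $\int\big((F\times G)\cdot\zeta\big)\wedge(a\times b)=0$ for all $a,b\in B(X)$.*

*Proof.* (1) By construction, $F\cdot\zeta$ is a sum of $\delta$-forms multiplied by piecewise smooth forms that vanish on $\{\mu_\tau=0\}$. It has no mass on that set. By dominated convergence, we may assume that $F$ has compact support in $U_\tau$.

By Prop. 3.3 and for dimension reasons, $1\cdot\zeta$ is killed by $I(x_j)$ for $j\notin\tau$, and by all $d'd''x_j$. So the integral only depends on $F|_{\Delta_\tau}$. By Stokes' theorem, it is a constant multiple of $\int_{\Delta_\tau}F$.

To find the constant, write $\tau=\{0,\ldots,e\}$ and choose a rational interior point $s$ of $\Delta_\tau$. Let $g_j(x_j)$ be smooth and equal to $\max(x_j,s_j)$ outside a small neighborhood of $s_j$. Stokes' theorem shows that the constant is
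$$\int_{U_\tau}\prod_{j=1}^ed'd''g_j\cdot\zeta=\int_{U_\tau}\prod_{j=1}^ed'd''\max(x_j,s_j)\cdot\zeta.$$
Blow up the ideals $(z_j,\pi^{s_j})$ for $1\le j\le e$, where $z_j$ is a local equation of $Y_j$. The part of the special fiber over $Y_\tau$ is a $(\mathbb P^1)^e$-bundle of multiplicity one. The $j$-th function $\max(x_j,s_j)$ induces $\mathcal O(1)$ on the $j$-th factor. So (3.1) gives $\deg\zeta$.

(2) The asserted vanishing is stable under $d'$, $d''$ and multiplication by pull-backs from the factors. Write $F=F\chi$ for a cut-off function $\chi$ supported in $U_\tau$ that equals $1$ near $\operatorname{Supp}F$. Applying Lem. 2.1 (2) to $G$, we may assume that $F$ and $G$ are functions. By Lem. 3.1, we may take $a$ and $b$ elementary.

Compute the integral by (3.1). All classes that occur come from a product of two models, so only the components $V\times V'$ contribute. Each contribution is a multiple of the degree of $\zeta$ on a product of two cycles, hence zero. ∎

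### 4.3 The Diagonal

Fix an index $0\in I$. On $X\times X$, write $x_j$ and $y_j$ for the two pull-backs of $x_j$, and put $m_j=\min(x_j,y_j)$. Let $\delta_J$ be the class of the diagonal of $Y_J$. We define $\Theta_r$ with the logarithmic tangent bundle $\mathcal T$ of $\mathcal X$.

**Lemma 4.3.** *For large $r$, there is a $\delta$-form $g_r$ supported in $\{x=y\}$ such that, on $U_{\{0\}}\times U_{\{0\}}$,*
$$\Theta_r=d'd''g_r+\sum_{J\subseteq I\setminus0}(-1)^{|J|}\Big(\prod_{j\in J}d'd''m_j\Big)\cdot\delta_{J\cup0}.$$

*Proof.* (1) We use the logarithmic diagonal of Kato–Saito [KS]. Let $\mathcal W$ be the blow-up of $\mathcal X\times\mathcal X$ in the ideals $(z_j,z_j')$, $j\ne0$. Its exceptional divisors are the $D_{m_j}$. The diagonal lifts to $\mathcal W$, with ideal $\mathcal I$.

In a chart $z_0\cdots z_e=\pi$ with further coordinates $t_i$, this ideal is generated by the regular sequence of all $t_i-t_i'$ and $z_j/z_j'-1$, $1\le j\le e$. Its conormal bundle is $\mathcal T^\vee$. So $\varphi=v(\mathcal I)$ extends the function from §3.3 to all of $X\times X$. Moreover, $\varphi>0$ implies $x=y$.

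The preimage $Z\subset\mathcal W$ of $Y_0\times Y_0$ is its blow-up in all $Y_{\{0,j\}}\times Y_{\{0,j\}}$. It is smooth, and its exceptional divisors $E_j$ have normal crossings. The ideal $\mathcal I$ cuts out the strict transform $\widetilde\Delta$ of the diagonal, with normal bundle $\mathcal T|_{Y_0}$.

(2) Let $\Psi$ be the form (3.2), now taken on all of $X\times X$. Then $\Psi=c_n+d'd''g_r$, where $g_r$ is $\varphi_r$ times a closed form. We compare values on components $V$ that map to $Z$.

- If $\varphi(\xi_V)=0$, then $V$ maps to the blow-up of $Z$ in $\widetilde\Delta$, and $D_{\varphi_r}|_V$ is the pull-back of the exceptional divisor. The key formula [Fu, Prop. 6.7] says that $c_n-\Psi$ has the value $[\widetilde\Delta]\cap[V]$.
- If $\varphi(\xi_V)>0$, then $V$ maps to $\widetilde\Delta$. So $c_n$ has the value $[\widetilde\Delta]\cap[V]$.
- If $0<\varphi(\xi_V)<r$, then $\mathcal I/\mathcal I^2$ surjects onto $\mathcal O(-D_{\varphi_r})|_V$. So $\Psi$ has value zero.

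By the last point, $\Theta_r=\chi(\varphi)\Psi$ for a function $\chi$ that vanishes near $0$ and equals $1$ on $[r/2,\infty]$. Cor. 3.2 now gives
$$\Theta_r-d'd''g_r=c_n-(1-\chi(\varphi))\Psi=1\cdot[\widetilde\Delta].$$

(3) Let $\delta_J'$ be the pull-back of $\delta_{J\cup0}$ to $\bigcap_{j\in J}E_j$, pushed forward to $Z$. Locally $z_j-z_j'=h_js_j$, where $h_j$ is an equation of $E_j$. The equations $t=t'$, $h_j=0$ for $j\in J$, and $s_j=0$ for $j\notin J$ define a smooth subvariety $\Gamma_J$ of codimension $n$. These equations show that $\delta_J'=\sum_{J'\supseteq J}[\Gamma_{J'}]$. Hence
$$[\widetilde\Delta]=[\Gamma_\emptyset]=\sum_J(-1)^{|J|}\delta_J'.$$
Repeated use of Prop. 3.3 (3) completes the proof. ∎

### 4.4 The Local Complex

For $\emptyset\ne\sigma\subseteq I$, put
$$\widetilde M_\sigma=\bigoplus_{J\subseteq I}e_J\otimes\operatorname{Num}(Y_{\sigma\cup J}),\qquad D=-\sum_j\iota_j\otimes\gamma_j.$$
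Here $\gamma_j$ is the Gysin map if $j\notin\sigma$, and multiplication by $c_1(\mathcal O(Y_j))$ if $j\in\sigma$. A class of codimension $i$ in the summand $J$ has bidegree $(i+|J|,i)$. Define $\rho=\sum(e_j\wedge)\otimes\mathrm{res}$ as before.

The self-intersection formula and the triviality of $\mathcal O(\sum Y_j)$ give $D^2=\rho^2=D\rho+\rho D=0$. The complex $(\widetilde M_\sigma,\rho)$ is exact, since $\iota_j$ contracts it for any $j\in\sigma$. Put $M_\sigma=\widetilde M_\sigma/\rho\widetilde M_\sigma$.

With the restriction maps, these are the stalks of complexes of sheaves $\widetilde M$ and $M$ on $\Delta$ that are constant along open faces. By Prop. 3.3 and $\sum d'x_j=0$, there is a map of complexes
$$\phi\colon(M,D)\to(x_*B,d''),\qquad e_J\otimes\zeta\mapsto d'x_J\cdot\zeta.$$

**Proposition 4.4.** *The map $\phi$ is a quasi-isomorphism.*

*Proof.* Fix an interior point $u$ of $\Delta_\sigma$, and assume $0\in\sigma$. Then $M_\sigma$ is the sum of the terms with $0\notin J$. Let $U'\Subset U$ be the preimages of two small boxes around $u$ in the coordinates $x_j$, $j\ne0$. Their sides are intervals $[0,\epsilon)$ for $j\notin\sigma$ and open intervals of positive numbers for $j\in\sigma$. We take the boxes small enough that $x_0>0$ on them.

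(1) Introduce closed commuting symbols $\varepsilon_j$ for $j\neq0$. For expressions that are multilinear in these, define forms on $U\times U'$ by
$$\Lambda(F\varepsilon_J)=F\cdot\delta_{J\cup0}.$$
Here $F$ is a Weil form in $x,y$ that vanishes on $\{m_j=0\}$ for all $j\in J$. The map $\Lambda$ commutes with $d''$. Putting $\kappa_j=1-\varepsilon_j\,d'd''m_j$, the sum in Lem. 4.3 is $\Lambda(\prod\kappa_j)$.

For $j\notin\tau$, the restriction of $\delta_\tau$ to $Y_{\tau\cup j}\times Y_\tau$ is the push-forward of $\delta_{\tau\cup j}$. So for every expression $Q$ that does not involve $\varepsilon_j$, Prop. 3.3 (3) gives
$$\begin{aligned}\Lambda\big((1-\varepsilon_j\,d'd''y_j)\,Q\big)&=0\quad\text{on }\{x_j>0\},\\ \Lambda\big((1-\varepsilon_j\,d'd''x_j)\,Q\big)&=0\quad\text{on }\{y_j>0\}.\end{aligned}\tag{4.1}$$

(2) Choose smooth functions $\chi_j(x_j)$ that equal $1$ near the lower end and $0$ near the upper end of the $j$-th side of the larger box. For $j\notin\sigma$, put
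$$\kappa_j'=\chi_j-\varepsilon_j\,d''\chi_j\wedge d'y_j,\qquad h_j=\varepsilon_j\big(d'm_j-(1-\chi_j)\,d'y_j\big).$$
For $j\in\sigma\setminus0$, put
$$\kappa_j'=\varepsilon_j\,d''\chi_j\wedge(d'x_j-d'y_j),\qquad h_j=\varepsilon_j\big(d'm_j-\chi_j\,d'x_j-(1-\chi_j)\,d'y_j\big).$$
In the first case, one computes
$$\kappa_j-\kappa_j'-d''h_j=(1-\chi_j)(1-\varepsilon_j\,d'd''y_j).$$
In the second case, there is the additional summand $\chi_j(1-\varepsilon_j\,d'd''x_j)$. These terms are relations by (4.1). Telescoping gives
$$\Lambda\Big(\prod\kappa_j\Big)-\Lambda\Big(\prod\kappa_j'\Big)=d''h,\qquad h=\sum_j\Lambda\Big(\prod_{i<j}\kappa_i'\cdot h_j\cdot\prod_{i>j}\kappa_i\Big).$$

Let $x_j$ be close to an end of its interval that does not belong to the interval, while $y$ lies in the smaller box. There $\kappa_j'=h_j=0$, and $\kappa_j$ is one of the relations (4.1). So all these forms have support proper over $U'$. By Thm. 2.3, Lem. 3.4 and Lem. 4.3, every $d''$-closed $a\in B(U)$ is cohomologous on $U'$ to
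$$Ta=p_{2,*}\Big(\Lambda\Big(\prod\kappa_j'\Big)\wedge p_1^*a\Big).$$
The operator $T\colon B(U)\to B(U')$ commutes with $d''$.

(3) We compute $T$. For $J\subseteq I\setminus0$, put $\tau=\sigma\cup J$ and
$$\alpha_J=\prod_{j\notin\tau}\chi_j\ \bigwedge_{j\in\tau\setminus0}d''\chi_j\ \wedge\bigwedge_{j\in\sigma\setminus(J\cup0)}d'x_j.$$
This form has compact support in $U\cap U_\tau$, and
$$\Lambda\Big(\prod\kappa_j'\Big)=\sum_J\pm(\alpha_J\wedge d'y_J)\cdot\delta_\tau.$$
Let $\zeta_i$ and $\zeta_i^\vee$ be dual bases of $\operatorname{Num}(Y_\tau)$. The class $\delta_\tau-\sum\zeta_i^\vee\times\zeta_i$ is orthogonal to products. Lem. 4.2 (2) therefore gives $T=\phi\circ t$, where
$$t(a)=\sum_{J,i}\pm\Big(\int_U(\alpha_J\cdot\zeta_i^\vee)\wedge a\Big)\,e_J\otimes\zeta_i\in M_\sigma.$$

(4) We claim that $t\circ\phi$ is diagonal with entries $\pm1$. Its entries are the integrals of $(\alpha_J\wedge d'x_{J'})\cdot(\zeta_i^\vee\zeta')$, where the product of classes is taken on $Y_{\tau\cup J'}$.

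Suppose that such an integral is non-zero. The $d''$-degree shows that $\zeta_i^\vee\zeta'$ has codimension $\dim Y_\tau$, so $J'\subseteq\tau$. No $d'x_j$ may occur twice, so $J'\subseteq J$. The $d'$-degree then gives $J'=J$. In this case Lem. 4.2 (1) yields $\pm\deg(\zeta_i^\vee\zeta')$, which proves the claim.

It follows that $\phi$ is injective on all small boxes. So $t$ is a map of complexes, and $t\circ\phi$ is an automorphism of $M_\sigma$. Hence $\phi$ is injective on the cohomology of the stalk at $u$. It is surjective by (2) and (3). ∎

### 4.5 Proof of Theorem 4.1

The sheaves $x_*B$ are fine, so $H^{*,*}(X)=\mathbb H(\Delta,M)$ by Prop. 4.4. From here on, we follow Steenbrink [St].

(1) Let $\widetilde M_{\le a}$ be the span of the summands with $|J|\le a$. Define
$$\mathcal S=\bigoplus_{a\ge0}\widetilde M/\widetilde M_{\le a},$$
with differential $d=D+\rho$, where $\rho$ raises $a$ by one. Exactness of $\rho$ shows that $\rho\colon M\to\mathcal S$, with values in the summand $a=0$, is a quasi-isomorphism up to the sign of the differential.

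For $J\neq\emptyset$, the sheaf with stalks $\operatorname{Num}(Y_{\sigma\cup J})$ has cohomology $\operatorname{Num}(Y_J)$, placed in degree zero. Indeed, its augmented cellular cochain complex is contracted by any index $j\in J$. So $S=\Gamma(\Delta,\mathcal S)$ computes $\mathbb H(\Delta,\mathcal S)$. This gives the isomorphisms. They respect $c_1(\mathcal L)$ by Prop. 3.3 (1).

(2) Let $\vartheta$ be an odd symbol, and endow $\widetilde B=B\oplus\vartheta B$ with the differential $d''+\vartheta N$. The connecting map of this extension is $\pm N$. The differential of $d'x_j+x_j\vartheta$ is $-d'd''x_j$, and these elements sum to $\vartheta$. Hence
$$e_J\otimes\zeta\mapsto\Big(\bigwedge_{j\in J}(d'x_j+x_j\vartheta)\Big)\cdot\zeta\tag{4.2}$$
maps the extension $0\to M\xrightarrow{\rho}\widetilde M\to M\to0$ to $x_*\widetilde B$, and it induces $\phi$ at both ends.

On the other hand, let $\nu$ act on $\mathcal S$ as minus the projection from summand $a$ to summand $a+1$. Its cone is $\mathcal S\oplus\mathcal S$ with differential $(s,s')\mapsto(ds-\nu s',-ds')$. The assignment $w\mapsto(w,\rho w)$, with both entries in the summand $a=0$, maps the same extension to this cone. It induces $\rho$ at both ends. Comparing connecting maps gives $N=\pm\nu$. ∎

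## 5 Hodge Theory

### 5.1 Harmonic Elements

Keep $\mathcal X$ as in §4, and fix an ample class $L$ on it. The next proof is the argument of Saito, Deligne and Guillén–Navarro Aznar, cf. [GN], truncated so that it only needs positivity in low codimension.

**Proposition 5.1.** *Assume $(\mathrm{HR}_c)$ for all $(Y_J,L)$. There is a bigraded subspace $\mathcal H\subseteq\ker d$ on which $\nu$ and $L$ extend to an action of $\mathfrak g=\mathfrak{sl}_2\times\mathfrak{sl}_2$ with weights $(q-p,\ p+q-n)$. The map $\mathcal H^{p,q}\to H^q(S^{p,\bullet})$ is injective if $\min(p,q)\le c$. It is bijective if $q\le c$ or $p<c$.*

*Proof.* (1) Let $s\in E^m[a]$ have bidegree $(p,q)$ and let $s'\in E^m[m-a]$. Put
$$\psi(s,s')=(-1)^{m+q}\sum_J\deg(s_Js_J'),$$
and let all other summands pair to zero. The operators $\nu$ and $L$ are skew-adjoint for $\psi$. So is $d$, because restriction and Gysin maps are adjoint.

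Let $S_0\subseteq S$ be the $\mathbb R[L]$-submodule generated by the classes of codimension $\le c$. It contains $S^{p,q}$ whenever $\min(p,q)\le c$. By $(\mathrm{HR}_c)$ and the duality of $\operatorname{Num}$, it has a Lefschetz decomposition, so it is a $\mathfrak g$-module. Its lowest weight vectors of weight $(-m,-l)$ are primitive classes $s\in E^m[0]$. If non-zero, they satisfy $\psi(s,\nu^mL^ls)>0$. Hence $\psi(s,ws')$ is an inner product on $S_0$, where $w$ is the Weyl element.

Let $\bar d\colon S_0\to S_0$ be $d$ followed by the $\psi$-orthogonal projection. It commutes with $\nu$ and $L$ and has weight $(1,1)$. So it generates a quotient of $\mathbb R^2\otimes\mathbb R^2$ in $\operatorname{End}(S_0)$. This quotient contains the adjoint $\bar d^*=-w^{-1}\bar dw$.

(2) Let $S_1\subseteq S_0$ be the largest $\mathfrak g$-submodule with $dS_1\subseteq S_0$. Then $\bar d^2$ vanishes on $S_1$. The anticommutator gives an equivariant map
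$$\operatorname{Sym}^2(\mathbb R^2\otimes\mathbb R^2)=(\operatorname{Sym}^2\mathbb R^2\otimes\operatorname{Sym}^2\mathbb R^2)\oplus\mathbb R\longrightarrow\operatorname{Hom}(S_1,S_0).$$
It kills the highest weight vector, hence the first summand. Thus $\bar d\bar d^*+\bar d^*\bar d\colon S_1\to S_0$ is equivariant. Let $\mathcal H$ be its kernel. It consists of the elements of $S_1$ that are killed by $d$ and $\bar d^*$. If $\min(p,q)\le c$, then $\mathcal H^{p,q}$ is orthogonal to $dS^{p,q-1}$. This gives injectivity.

(3) For surjectivity, it suffices to show that every $d$-closed $s\in S^{p,q}$ lies in $S_1$. We may then subtract its projection to $dS^{p,q-1}$. Since $d$ commutes with the raising operators, we only need $ds'\in S_0$ whenever $s'$ arises from $s$ by at least one lowering operator.

If $q\le c$, this holds because both lowering operators decrease $q$. If $p<c$, then $s$ and $s'$ only involve classes of codimension $<c$, while $d$ raises codimension by at most one. ∎

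### 5.2 Proofs of the Main Results

*Proof of Thm. 1.2.* If $n\le2c+1$, then $(\mathrm{HR}_c)$ in dimensions $\le n$ implies $(\mathrm{HR}_{c'})$ for every $c'$. So it suffices to prove (1) and (2) for an arbitrary $c$ such that $(\mathrm{HR}_c)$ holds in these dimensions.

(a) If $X$ has a projective strictly semi-stable model, then (2) follows from Thm. 4.1 and Prop. 5.1. In general, de Jong [dJ] provides an alteration $f\colon X'\to X$ such that $X'$ has such a model. Let $a$ be $d''$-closed and choose $A$ as in Cor. 3.5. If $N^{p-q}a$ is $d''$-exact, then so is $f^*a$, and hence so is $a=Af^*a$. If $f^*a$ is cohomologous to $N^{p-q}b$, then $a$ is cohomologous to $N^{p-q}Ab$. This proves (2).

(b) We next construct closed representatives. Let $q\le c$ and $m=p-q\geq0$. By (2) in bidegree $(p+1,q-1)$,
$$H^{p,q}(X)=\ker N^{m+1}\oplus NH^{p+1,q-1}(X).$$
Let $\omega$ represent a class in the first summand, so $N^{m+1}\omega=d''\beta$. The map $N^{m+1}\colon B^{p,q-1}\to B^{q-1,p}$ is bijective. So we may change $\omega$ by a $d''$-exact form to achieve $N^{m+1}\omega=0$. Then $\bar N\omega=0$, and (2.2) gives $d'\omega=0$.

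Choose such representatives for bases of all these summands. They generate an $\mathfrak{sl}_2$-module $C$ of closed forms. The map $C\to H^{*,*}(X)$ is injective, because a non-zero kernel would contain a highest weight vector $N^m\omega$, contrary to (2). By construction and (2), it is surjective in the bidegrees with $q\le c$ or $p<c$.

(c) The quotient $B(X)/C$ is thus $d''$-exact in the bidegrees with $q\le c$ or $p<c$. The Weyl element preserves $C$ and exchanges $d'$ and $d''$ up to sign. So the quotient is $d'$-exact for $q<c$.

We show by induction on $q\le c$ that its closed elements $\omega$ of bidegree $(p,q)$ are $d'd''$-exact. Write $\omega=d''a$. By induction, $d'a=d'd''b$. Then $a-d''b$ is $d'$-closed, hence equal to some $d'e$. Thus $\omega=d''d'e$.

By symmetry, the same holds for $p\le c$. So for $\min(p,q)\le c$, every closed form in $B^{p,q}(X)$ lies in $C+d'd''B(X)$. If it is $d''$-exact, then its component in $C$ vanishes by (b). This proves (1). ∎

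*Proof of Cor. 1.3.* The complex $B^{0,\bullet}$ consists of piecewise smooth forms. It is a fine resolution of $\mathbb R$ by the radial homotopy of [J1], applied polyhedron by polyhedron. Hence $H^{0,q}(X)=H^q(X,\mathbb R)$.

Forms of bidegree $(q,0)$ are killed by $\bar N$. So by (2.2), $H^{q,0}(X)$ is the space of closed $(q,0)$-forms. The map $N^q$ identifies it with the space of closed $(0,q)$-forms. Now apply Thm. 1.2 (2). ∎

*Proof of Thm. 1.4.* Here Prop. 5.1 applies with arbitrarily large $c$, so $\mathcal H\cong H^{*,*}(X)$. This gives (1).

A class $a$ as in (2) corresponds to a lowest weight vector $\sum e_J\otimes\zeta_J\in E^m[0]$ that is killed by $\rho$. Each $\zeta_J\in\operatorname{Num}^q(Y_J)$ is primitive. Write
$$\bigwedge_{j\in J}(d'x_j+x_j\vartheta)=d'x_J+\vartheta\wedge w_J.$$
By (4.2), the form $\sum w_J\cdot\zeta_J$ represents $a$ up to sign. For $J=\{0,\ldots,m\}$, the restriction of $w_J$ to $\Delta_J$ is $d'x_1\wedge\cdots\wedge d'x_m$. Hence
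$$\int_{\Delta_J}w_J\wedge N^mw_J=(-1)^{m(m-1)/2}.$$
For $J\ne J'$, the class $\zeta_J\zeta_{J'}L^l$ has codimension $n-m>\dim Y_{J\cup J'}$ and vanishes. Prop. 3.3 and Lem. 4.2 (1) therefore give
$$\int_Xa\wedge N^ma\wedge L^l=(-1)^{m(m-1)/2}\sum_J\deg(\zeta_J^2L^l).$$
By $(\mathrm{HR}_c)$, the last sum is non-zero of sign $(-1)^q$. ∎
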